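\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}

\title{The last shell of Hartree--Fock minimizers\\ in the thermodynamic limit}
\author{Claude}
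\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bach, Lieb, Loss and Solovej showed that Hartree--Fock minimizers have no unfilled shells, but the gap given by their argument vanishes as the system grows. We prove a version of their theorem that is uniform in the volume. It holds for three-dimensional Coulomb systems with periodic or disordered nuclei, at any coupling. The Fock operator $H$ of any minimizer satisfies $\la f,|H-\mu|f\ra\ge\kappa\,\cD(f)$, where $\mu$ is the Fermi level and $\cD(f)$ is a regularized Coulomb self-energy of the normalized orbital $f$.

It follows that the local number of states within $\varepsilon$ of $\mu$ is $O(\sqrt\varepsilon)$, and that the gap equals, up to logarithms, the inverse localization length of the density matrix. We also prove that the three-dimensional Hartree--Fock electron gas at low density has a gap of order $1/r_s$, uniformly in the volume and without assuming that it crystallizes.

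The proofs use the relaxation of the other electrons around a particle--hole pair.
\end{abstract}

\section{Introduction}
Our subject is the spectrum of the Fock operator near the Fermi level, for ground states of macroscopic Coulomb systems that need not be periodic.

In the Hartree--Fock (HF) model, $N$ electrons are described by an operator $0\le\gamma\le1$ of trace $N$. For neutral molecules and positive ions, minimizers exist \cite{LS,Lions} and are projectors \cite{Lieb,Bach92}; see the review \cite{Bach22}. Let $\epsilon_1\le\epsilon_2\le\cdots$ be the eigenvalues of the Fock operator of a minimizer. Bach, Lieb, Loss and Solovej \cite{BLLS} proved that
\[
\epsilon_N<\epsilon_{N+1}.
\]
They move one electron to an empty orbital and use its attraction to the hole left behind. The resulting bound is the inverse diameter of the system, so nothing remains of it in the thermodynamic limit.

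For crystals, Catto, Le Bris and Lions \cite{CLL} introduced an HF functional on periodic density matrices. Ghimenti and Lewin \cite{GL} showed that its minimizers have the form
\begin{equation}\label{eq:GL}
\gamma=\one_{(-\infty,\nu)}(H_\gamma)+\epsilon\,\one_{\{\nu\}}(H_\gamma),\qquad\epsilon\in\{0,1\}.
\end{equation}
Catto and Meng \cite{CM} obtained the same alternative for the periodic Dirac--Fock model of \cite{CMPS}, when the coupling is small compared with the speed of light. These results allow a macroscopic number of states at $\nu$, and they say nothing about nearby energies. They also require periodicity. This excludes alloys and glasses, and it is a real restriction even for jellium, where the true HF minimizer breaks translation invariance at every density \cite{Over,GHL}.

The physics literature offers three expectations. Efros and Shklovskii \cite{ES} argued that the Coulomb force depletes localized states at the Fermi level; see \cite{ESV} for HF computations. Kohn \cite{Kohn} characterized insulators by the localization of the ground state rather than by a gap. Wigner \cite{Wigner} predicted that the dilute electron gas is an insulating crystal, and HF computations find such a phase \cite{BDBH}. We know of no volume-independent theorem on these questions for three-dimensional HF minimizers.

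We prove one result on each. For any minimizer, an orbital at energy distance $\varepsilon$ from the Fermi level is spread over a length at least $c/\varepsilon$. Localization of the density matrix, measured in operator norm, is equivalent to a gap. Finally, the dilute electron gas has a gap in any bounded background without large voids.

The mechanism is that of the polaron. An electron or a hole polarizes the other electrons, and this lowers the energy however far apart the two are. Efros \cite{Efros} used polaronic relaxation heuristically to harden the Coulomb gap, and the tendency of HF theory to localize charges is well known in chemistry \cite{MCY}. Lewin and Rougerie \cite{LR1,LR2} proved that a periodic insulator in the reduced HF model binds an additional particle. Here the medium is an unknown minimizer with exchange, and no gap is assumed.

\section{Description of the model and main results}
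\subsection{Functional framework}
We work on $\T=\R^3/L\mathbb Z^3$ with $L\ge20$, and $|x|$ is the distance to the origin in $\T$. Wave vectors $k,p$ belong to $\frac{2\pi}{L}\mathbb Z^3$, and we write $w=\sum_k\widehat w(k)e^{ik\cdot x}$. The one-particle space is $L^2(\T;\mathbb C^2)$; the spinless case is identical. The Coulomb kernel is
\[
G(x)=\frac{c_0}{L}+\frac{4\pi}{L^3}\sum_{k\ne0}\frac{e^{ik\cdot x}}{|k|^2},
\]
where the universal constant $c_0>0$ is chosen so that $G\ge1/L$. By scaling,
\begin{equation}\label{eq:G}
c|x|^{-1}\le G(x)\le C|x|^{-1},\qquad|\nabla G(x)|\le C|x|^{-2},\qquad|\nabla^2G(x)|\le C|x|^{-3}.
\end{equation}
Another value of $c_0$ would give the same minimizing projectors and would change the gap by $O(1/L)$.

Kernels are $2\times2$ matrices, $|\cdot|$ is their Hilbert--Schmidt norm, and $\rho_\gamma(x)=\operatorname{tr}\gamma(x,x)$. We set
\[
D(f,f')=\iint\overline{f(x)}f'(y)\,G(x-y),\qquad
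X(\gamma,\gamma')=\iint\operatorname{tr}\big(\gamma(x,y)^*\gamma'(x,y)\big)G(x-y),
\]
and, for an orbital $f$,
\[
\cD(f)=\iint\frac{|f(x)|^2|f(y)|^2}{1+|x-y|}\,dx\,dy .
\]
For an operator $A$ we write $A_k=e^{-ik\cdot x}Ae^{ik\cdot x}$.

\subsection{The HF ground state}
\begin{assumption}\label{ass}
The nuclear charge is a positive measure $m$ on $\T$ with $m(\T)=N\in\mathbb N$ and
\[
Z^{-1}\le m(B(x,1))\le Z\qquad\text{for all }x\in\T .
\]
\end{assumption}
After a choice of the unit of length, this covers supercells of any neutral crystal with point nuclei, as well as alloys, glasses and jellium. For $\hbar>0$, let
\[
\cE(\gamma)=\Tr\big[(-\hbar^2\Delta-m*G)\gamma\big]+\tfrac12D(\rho_\gamma,\rho_\gamma)-\tfrac12X(\gamma,\gamma).
\]
Let $I$ be the infimum of $\cE$ over all $0\le\gamma\le1$ with trace $N$ and finite kinetic energy. The Fock operator is $H_\gamma=-\hbar^2\Delta+(\rho_\gamma-m)*G-K_\gamma$, where $K_\gamma$ has kernel $\gamma(x,y)G(x-y)$. For self-adjoint $Q$ we have
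\begin{equation}\label{eq:exp}
\cE(\gamma+Q)=\cE(\gamma)+\Tr(H_\gamma Q)+\tfrac12D(\rho_Q,\rho_Q)-\tfrac12X(Q,Q).
\end{equation}

We use the following standard facts. The infimum $I$ is attained, by compactness. Since $G>0$, every minimizer is the spectral projector of its Fock operator onto the $N$ lowest eigenvalues; the proofs in \cite{Lieb,Bach92,BLLS} apply unchanged on $\T$.

From now on $P$ is any minimizer, $P^\perp=1-P$, $\rho=\rho_P$, $K=K_P$ and $H=H_P$. The eigenpairs of $H$ are $(\epsilon_j,\psi_j)$, and $\tau=\sum_{j\le N}|\nabla\psi_j|^2$. The gap is
\[
g=\epsilon_{N+1}-\epsilon_N .
\]
Unless stated otherwise, the positive constants $c,C,\kappa,\delta,L_0$ depend only on $Z$ and $\hbar$. In particular they do not depend on $L$, $m$ or $P$.

\subsection{Main results}
\begin{theorem}[The last shell]\label{th:shell}
Let Assumption \ref{ass} hold and let $L\ge L_0$. There is $\mu\in(\epsilon_N,\epsilon_{N+1})$ such that
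\begin{equation}\label{eq:main}
\la f,|H-\mu|f\ra\ge\kappa\,\cD(f)\qquad\text{for all }f\in H^1(\T;\mathbb C^2)\text{ with }\|f\|=1 .
\end{equation}
Moreover, for all $x\in\T$ and $0<\varepsilon\le1$,
\begin{equation}\label{eq:dos}
\sum_{j:\,|\epsilon_j-\mu|\le\varepsilon}|\psi_j(x)|^2\le C\sqrt\varepsilon .
\end{equation}
\end{theorem}

\begin{remark}
If half of the mass of $f$ lies in a ball of radius $r\ge1$, then \eqref{eq:main} gives $\la f,|H-\mu|f\ra\ge\kappa/(12r)$. So states of a given localization length are separated from $\mu$ by a hard gap. This does not contradict the soft gap of \cite{ES}, whose sites cannot be polarized. By \eqref{eq:dos}, the density of states has no atom at the Fermi level in any thermodynamic limit. Thus, for unrestricted minimizers, the analogue of the last term in \eqref{eq:GL} carries no states per unit volume.
\end{remark}

To measure the localization of $P$, put
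\[
\omega(r)=\max_{|k|\le1/r}\|P_k-P\|,\qquad2\le r\le L/2\pi .
\]
For a periodic state, this is the modulus of continuity of the Bloch projector in the quasi-momentum.

\begin{theorem}[Gap and localization]\label{th:kohn}
Let Assumption \ref{ass} hold and let $L\ge L_0$. There is $\delta>0$ with the following property. Let $\ell$ be the infimum of the $r\in[2,L/2\pi]$ such that $\omega(r)\le\delta/\log r$, with $\ell=L/2\pi$ if there is none. Then
\[
\frac c\ell\le g\le C\,\frac{(\log\ell)^2}{\ell}.
\]
\end{theorem}

\begin{remark}
The upper bound is the familiar fact that a gap implies localization. The lower bound is the new part. It fails for linear operators, where an indirect gap can close while the Bloch projector stays smooth. In HF theory, by contrast, uniform exponential decay of $P(x,y)$ forces a uniform gap. So does a uniform bound $\omega(r)=O(r^{-\theta})$ with any $\theta>0$.
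\end{remark}

\begin{theorem}[Uniform gap at low density]\label{th:wigner}
Let Assumption \ref{ass} hold, and let $m$ have a density bounded by $Z$. There are $\hbar_0,c,C,L_0>0$, depending only on $Z$, such that every minimizer satisfies
\[
c\le g\le C\qquad\text{whenever }\hbar\le\hbar_0\text{ and }L\ge L_0 .
\]
\end{theorem}

\begin{remark}
Jellium with Wigner--Seitz radius $r_s$ corresponds to $m=3/4\pi$ and $\hbar^2=1/(2r_s)$, with energies in units of $1/r_s$. Its HF gap is therefore of exact order $1/r_s$ for large $r_s$, uniformly in the number of electrons. The proof does not require us to know how the electrons are arranged.
\end{remark}

\begin{remark}
We do not prove a uniform gap for all $m$ and $\hbar$, and we do not expect one, since \eqref{eq:main} is compatible with a conical dispersion. We treat neither the Dirac--Fock model nor the periodically constrained problem of \cite{CLL}. In particular, we do not decide whether the periodic HF operator has purely absolutely continuous spectrum, a question raised in \cite{CM}.
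\end{remark}

Theorem \ref{th:shell} comes from a second-order expansion of $\cE$ around an excited state, in a direction that displaces the other electrons. Averaging \eqref{eq:main} over the operators $H_k$ gives Theorem \ref{th:kohn}. The constant $\kappa$ obtained in this way is not uniform in $\hbar$, so Theorem \ref{th:wigner} needs a second argument. There we measure the positions of the electrons in a large ball, and find that the force on each of them can hardly fluctuate. This forces $P$ to be local.

\medskip
\noindent\textit{Organisation of this paper.} Section \ref{sec:3} states the two main estimates, and Section \ref{sec:4} derives the theorems from them. The estimates are proved in Sections \ref{sec:5} and \ref{sec:6}. The appendices contain elementary inequalities and the volume-independent bounds on $P$ and $H$.

\section{Particle--hole excitations and their relaxation}\label{sec:3}
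Let $u\in\Ran P$ and $v\in\ker P$ be normalized $H^1$ functions. Put
\[
e(u,v)=\la v,Hv\ra-\la u,Hu\ra,\qquad(u\wedge v)(x,y)=u(x)\otimes v(y)-v(x)\otimes u(y),
\]
and
\[
J(u,v)=\tfrac12\iint|u\wedge v|^2\,G(x-y)=D(|u|^2,|v|^2)-D(u^*v,u^*v).
\]
For a normalized $f\in\operatorname{span}(u,v)$, let $P^f=P-|u\ra\la u|+|f\ra\la f|$. Since $\la u,Hv\ra=0$, the expansion \eqref{eq:exp} gives
\[
\cE(P^f)-I=|\la v,f\ra|^2\big(e(u,v)-J(u,v)\big).
\]
This is the computation of \cite{BLLS}. As $\frac12|u\wedge v|^2$ is a probability density, it yields
\begin{equation}\label{eq:BLLS}
1/L\le J(u,v)\le e(u,v),\qquad\cE(P^f)\le I+e(u,v).
\end{equation}
In particular $g\ge1/L$. Our first estimate does not deteriorate when $u$ and $v$ are far apart.

\begin{proposition}[Relaxation]\label{pr:relax}
Under Assumption \ref{ass}, for $L\ge L_0$ and all $u,v$ as above,
\[
e(u,v)\ge\kappa_1\big(\cD(u)+\cD(v)\big),
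\]
where $\kappa_1>0$ depends only on $Z$ and $\hbar$.
\end{proposition}

The second estimate concerns sequences of systems. We omit the index of the sequence.

\begin{proposition}[Locality of almost minimizers]\label{pr:local}
Consider a sequence of systems satisfying Assumption \ref{ass} and $m\le Z$, with $Z$ fixed, $\hbar\to0$ and $L\to\infty$. Let $\Gamma$ be either $P$ or a projector $P^f$, and suppose that $\cE(\Gamma)-I\to0$. Then, for every $d>0$,
\[
\sup_{z\in\T}\int_{B(z,1)}\int_{|x-x'|>d}|\Gamma(x,x')|^2\,dx'\,dx\longrightarrow0 .
\]
\end{proposition}

\section{Properties of the last shell}\label{sec:4}
\subsection{Proof of Theorem \ref{th:shell}}
Define
\[
\mu=\sup\big\{\la u,Hu\ra+\kappa_1\cD(u):\ u\in\Ran P,\ \|u\|=1\big\}.
\]
By Proposition \ref{pr:relax}, $\la v,Hv\ra-\mu\ge\kappa_1\cD(v)$ for every normalized $v\in\ker P$. Since $\cD>0$, we have $\epsilon_N<\mu<\epsilon_{N+1}$. Write a normalized $f$ as $au+bv$ with $a^2+b^2=1$. By \eqref{eq:tri},
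\[
\la f,|H-\mu|f\ra\ge\kappa_1\big(a^2\cD(u)+b^2\cD(v)\big)\ge\kappa_1\big(\cD(au)+\cD(bv)\big)\ge\kappa\,\cD(f).
\]

Now let $f$ be a normalized vector in the range of $\one(|H-\mu|\le\varepsilon)$. Then $\cD(f)\le\varepsilon/\kappa$, so $\|f\|_{L^2(B(z,2))}\le C\varepsilon^{1/4}$ for all $z$. By the Cauchy--Schwarz inequality, $|Kf|^2\le\rho\,(|f|^2*G^2)$, and $\rho\le C$ by Lemma \ref{lem:reg}. Lemma \ref{lem:F} with $n=|f|^2$ and $R=1$ then gives
\[
\|Kf\|^2_{L^2(B(z,2))}\le C\int\frac{|f(y)|^2}{(1+|z-y|)^2}\,dy\le C\,\cD(f)^{1/2}\le C\sqrt\varepsilon .
\]
The elliptic estimate \eqref{eq:ell} with $\nu=\mu$ and Sobolev's inequality yield $|f(z)|^2\le C\sqrt\varepsilon$. Taking the supremum over $f$, for each spin component, proves \eqref{eq:dos}. \qed

\subsection{Proof of Theorem \ref{th:kohn}}
\textbf{Lower bound.} Fix $r\in[2,L/2\pi]$. Let $\la\cdot\ra_r$ be the average over the wave vectors with $|k|\le1/r$. Let $\chi$ be the positive multiple of $\la e^{ik\cdot x}\ra_r$ with $\|\chi\|_{L^2}=1$, and put $\chi_z=\chi(\cdot-z)$. Then
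\[
\int_\T\chi_zA\chi_z\,dz=\la A_k\ra_r
\]
for any operator $A$. Also $\int_{B(0,r)}\chi^2\ge c$, because $\cos(k\cdot x)\ge1/2$ on that ball.

Let $\psi=\psi_N$. We apply \eqref{eq:main} to $\chi_z\psi$, integrate in $z$, and use the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:nondeg}
\big\la\la\psi,|H_k-\mu|\psi\ra\big\ra_r\ge\frac{\kappa}{1+2r}\int_\T\frac{\|\one_{B(z,r)}\chi_z\psi\|^4}{\|\chi_z\psi\|^2}\,dz\ge\frac cr .
\end{equation}
To bound the left side from above, write $|H_k-\mu|=(\mu-H_k)+2P_k^\perp(H_k-\mu)$. We have
\[
H_k+H_{-k}-2H=2\hbar^2|k|^2-(K_k+K_{-k}-2K).
\]
By \eqref{eq:second}, the first term thus contributes at most $g+C\sqrt{\omega(r)}/r$. For the second, \eqref{eq:first} gives
\[
\la\psi,P_k^\perp(H_k-\mu)\psi\ra\le\|P_k^\perp\psi\|\,\|(H_k-\mu)\psi\|\le\omega(r)\Big(g+C\frac{\log r}{r}\Big).
\]
Hence $c\le3gr+C\big(\sqrt{\omega(r)}+\omega(r)\log r\big)$. If $\omega(r)\le\delta/\log r$ and $\delta$ is small, we get $g\ge c/(6r)$. If no such $r$ exists, we use $g\ge1/L$.

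\medskip
\noindent\textbf{Upper bound.} The operators $H_k$ and $H$ have the same spectrum, so
\[
P_k^\perp P=\int_0^\infty e^{-tH_k}P_k^\perp(H_k-H)Pe^{tH}\,dt,\qquad\|P_k^\perp P\|\le g^{-1}\|(H_k-H)P\| .
\]
Since $\|P_k-P\|=\max_\pm\|P_{\pm k}^\perp P\|$, \eqref{eq:first} gives $\omega(r)\le C\log r/(gr)$. For $2\le r<\ell$ we also have $\omega(r)>\delta/\log r$, and we let $r\to\ell$. If $\ell=2$, we use the bound $g\le C$ of Lemma \ref{lem:apriori}. \qed

\subsection{Proof of Theorem \ref{th:wigner}}
The upper bound is part of Lemma \ref{lem:apriori}. If the lower bound fails, there is a sequence of systems with $\hbar\to0$ and $g\to0$. Then $L\to\infty$ by \eqref{eq:BLLS}. In this subsection, constants do not depend on $\hbar$. Put $h=H-\epsilon_N$.

\begin{lemma}\label{lem:packet}
Along the sequence there are points $z$ and normalized vectors $w$, each in $\Ran P$ or in $\ker P$, such that $\la w,|h|w\ra\to0$ and $\|\one_{B(z,1)^c}w\|\to0$.
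\end{lemma}

Assume this for the moment. If $w\in\Ran P$, take $(u,v)=(w,\psi_{N+1})$. Otherwise take $(u,v)=(\psi_N,w)$. In both cases $e(u,v)\to0$. Let $w'$ be the member of the pair other than $w$.

By \eqref{eq:BLLS}, Proposition \ref{pr:local} applies to the two projectors $P^{f}$ with $f=(u\pm v)/\sqrt2$. Their difference is $|w\ra\la w'|+|w'\ra\la w|$, so
\[
\big\|\one_{B(z,1)}\big(|w\ra\la w'|+|w'\ra\la w|\big)\one_{B(z,2)^c}\big\|_{\HS}\to0 .
\]
Since $w$ concentrates in $B(z,1)$, it follows that $\|\one_{B(z,2)^c}w'\|\to0$. Both $u$ and $v$ therefore concentrate in $B(z,2)$, and $\liminf J(u,v)>0$ by \eqref{eq:G}. This contradicts $J(u,v)\le e(u,v)\to0$. \qed

\begin{proof}[Proof of Lemma \ref{lem:packet}]
Let $\chi$ be a translate of a fixed real function that is smooth and constant outside a ball. Proposition \ref{pr:local} with $\Gamma=P$, together with Lemma \ref{lem:apriori}, gives
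\[
\iint|P(x,y)|^2\big(1+G(x-y)\big)|\chi(x)-\chi(y)|^2\to0 .
\]
In particular $\|[P,\chi]\|_{\HS}\to0$. The double commutator $[\chi,[h,\chi]]$ is the sum of $2\hbar^2|\nabla\chi|^2$ and the operator with kernel $P(x,y)G(x-y)(\chi(x)-\chi(y))^2$. Its norm tends to zero, since $G(x-y)(\chi(x)-\chi(y))^2$ is bounded. Taking its trace against $P$, we also find
\begin{equation}\label{eq:gauge}
\big\||h|^{1/2}[P,\chi]\big\|_{\HS}^2=\hbar^2\!\int\rho|\nabla\chi|^2+\tfrac12\iint|P(x,y)|^2G(x-y)|\chi(x)-\chi(y)|^2\to0 .
\end{equation}

We first localize at a large fixed scale $r$. Let $\zeta=r^{-3/2}\zeta_0(\cdot/r)$, with $\zeta_0\in C_c^\infty(B(0,1))$ real and normalized. Since $h\psi_N=0$, Plancherel's formula and \eqref{eq:first} give
\[
\int_\T\|h\,\zeta(\cdot-z)\psi_N\|^2dz=L^3\sum_k|\widehat\zeta(k)|^2\|(H_k-H)\psi_N\|^2\le C/r .
\]
So there is a normalized $\varphi_0$, supported in some ball $B(z,r)$, with $\|h\varphi_0\|\le Cr^{-1/2}$. Choose $P_*\in\{P,P^\perp\}$ with $\|P_*\varphi_0\|^2\ge1/2$, and let $\varphi$ be the normalization of $P_*\varphi_0$. Then $\|h\varphi\|\le Cr^{-1/2}$, and $\|\one_{B(z,r+1)^c}\varphi\|\to0$ by Proposition \ref{pr:local}.

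We next localize at scale one. Take a smooth partition $\sum_{j=0}^M\chi_j^2=1$, fixed up to translation. We require that $\chi_1,\dots,\chi_M$ be supported in unit balls and that $\chi_0$ vanish on $B(z,r+1)$. Put $w_j=P_*\chi_j\varphi$. Then $\|w_j-\chi_j\varphi\|\to0$, so $\sum_{j\ge1}\|w_j\|^2\to1$. With the sign for which $|h|=\pm h$ on $\Ran P_*$,
\[
\la w_j,|h|w_j\ra=\pm\la\chi_j\varphi,h\chi_j\varphi\ra+\big\||h|^{1/2}P_*^\perp\chi_j\varphi\big\|^2 .
\]
The last term tends to zero by \eqref{eq:gauge}. Since $\sum_j\chi_jh\chi_j=h+\frac12\sum_j[\chi_j,[h,\chi_j]]$, we obtain
\[
\sum_j\la w_j,|h|w_j\ra\le Cr^{-1/2}+o(1).
\]
The indices $j\ge1$ with $\|w_j\|^2\ge1/(4M)$ eventually carry at least half of the mass. For one of them, $w=w_j/\|w_j\|$ satisfies $\la w,|h|w\ra\le Cr^{-1/2}+o(1)$ and has mass $o(1)$ outside a unit ball. Letting $r\to\infty$ slowly along the sequence ends the proof.
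\end{proof}

\section{Second-order expansion around an excited state}\label{sec:5}
We now prove Proposition \ref{pr:relax}. Put $e=e(u,v)$, $\nu=\epsilon_N$ and $\Pi=\one(H\le\nu+1)$. Since $\cD\le1$ on normalized vectors, we may assume $e\le1/2$.

We may also assume $v\in\Ran\Pi$. Indeed $\|\Pi^\perp v\|^2\le e$, so $v'=\Pi v/\|\Pi v\|$ satisfies $e(u,v')\le2e$ and, by \eqref{eq:tri}, $\cD(v)\le C\cD(v')+Ce^2$. Since $H-\nu\ge-C$, every normalized $f\in\operatorname{span}(u,v)$ then satisfies
\begin{equation}\label{eq:Hf}
\|(H-\nu)f\|\le C\sqrt e,\qquad\|f\|_{H^2}\le C,
\end{equation}
the second bound coming from Lemma \ref{lem:reg}.

Let $R\le L/2$ be a large parameter. The constants in this section do not depend on $R$. Define
\[
n=|u|^2+|v|^2,\qquad\Lambda=\iint\frac{n(x)n(y)}{R+|x-y|}\le\frac4R,\qquad F=n*(R+|\cdot|)^{-2}.
\]
With the smoothed kernel $G_R$ of Appendix \ref{app:A}, set $\|\sigma\|_R^2=\la\sigma,G_R*\sigma\ra$.

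\subsection{The trial states}
We first choose an excitation that moves charge. Let $s=|v|^2-|u|^2$, and let $J_R$ be defined like $J(u,v)$ with $G_R$ in place of $G$. Then
\[
\|n\|_R^2=\|s\|_R^2+4\|u^*v\|_R^2+4J_R .
\]
By \eqref{eq:GR} and \eqref{eq:BLLS}, $\Lambda\le C\|n\|_R^2$ and $J_R\le Ce$. For $f=v$, $(u+v)/\sqrt2$ and $(u+iv)/\sqrt2$, the charge $\sigma=|f|^2-|u|^2$ equals respectively
\[
s,\qquad\tfrac s2+\operatorname{Re}u^*v,\qquad\tfrac s2-\operatorname{Im}u^*v .
\]
One of these three choices therefore satisfies
\begin{equation}\label{eq:choice}
\Lambda\le C\big(\|\sigma\|_R^2+e\big).
\end{equation}
We fix this $f$ and write $P'=P^f$, $H'=H_{P'}$ and $\beta=P'-P$. Note that $P'\le\Pi$, $\int\sigma=0$ and $|\sigma|\le n$.

We next let the other electrons respond to the field $E=\nabla G_R*\sigma$, which satisfies $|E|\le CF$. Take a smooth partition of unity $\sum_j\chi_j=1$ with $\chi_j\ge0$, bounded overlap and uniformly bounded derivatives. We require $\operatorname{supp}\chi_j\subset B(x_j,C)$ and $\chi_j\ge c$ on $B(x_j,r_0)$, with $r_0$ from Lemma \ref{lem:apriori}. Then $\int\rho\chi_j\ge c$. Define
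\[
a_j=\frac{\int\chi_jE}{\int\chi_j\rho},\qquad b=\sum_ja_j\chi_j,\qquad A=b\cdot\nabla+\tfrac12\dv b,\qquad Q=[A,P'] .
\]
With this choice, the polarization $\rho b$ agrees with $E$ up to terms of mean zero in each cell. Since $F$ varies by a bounded factor on each cell,
\begin{equation}\label{eq:b}
|b|+|\nabla b|+|\nabla^2b|\le CF .
\end{equation}
The operator $A$ is antisymmetric, $Q$ is self-adjoint, and $\rho_Q=\dv(\rho_{P'}b)$.

\begin{lemma}\label{lem:quad}
For $R$ large and $0\le t\le1$, we have $0\le e+t\Tr(H'Q)+Ct^2\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:lin}
We have $\Tr(H'Q)\le-4\pi\|\sigma\|_R^2+Ce+CR^{-1/2}\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:relax}]
By Lemma \ref{lem:lin} and \eqref{eq:choice}, we can fix $R$ so that $\Tr(H'Q)\le Ce-c\Lambda$. We take $L_0\ge2R$. Lemma \ref{lem:quad} with a small fixed $t$ then gives $\Lambda\le Ce$. Finally, $\cD(u)+\cD(v)\le R\Lambda$.
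\end{proof}

\subsection{Proof of Lemma \ref{lem:quad}}
By \eqref{eq:b} and the local $H^2$ bound \eqref{eq:locH2}, we have $\|(1-\Delta)^{1/2}AP'\|_{\HS}^2\le C\|F\|_{L^2}^2$. Moreover,
\[
\|(1-\Delta)^{1/2}P'A\|_{\HS}\le\|(1-\Delta)^{1/2}P'\|\,\|AP'\|_{\HS}\le C\|AP'\|_{\HS} .
\]
Lemma \ref{lem:F} therefore gives
\begin{equation}\label{eq:Q}
\Tr\big[(1-\Delta)Q^2\big]\le C\Lambda\le C/R .
\end{equation}
In particular $\|Q\|\le1/2$ for large $R$. Set
\[
\gamma_t=P'+tQ+2t^2Q_2,\qquad Q_2=Q^2(1-2P').
\]
The operator $Q$ is off-diagonal with respect to $P'$. By the singular value decomposition, $\gamma_t$ equals $P'$ on $\ker Q$ and is otherwise a direct sum of blocks
\[
\begin{pmatrix}1-2\lambda^2&\lambda\\ \lambda&2\lambda^2\end{pmatrix},\qquad0\le\lambda\le\tfrac12 .
\]
Each block has trace $1$ and determinant $\lambda^2(1-4\lambda^2)\ge0$. So $\gamma_t$ is admissible and $\cE(\gamma_t)\ge I$.

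We expand around $P'$ by \eqref{eq:exp}, drop the negative exchange term, and use \eqref{eq:BLLS} and $\Tr Q_2=0$:
\[
0\le e+t\Tr(H'Q)+2t^2\Tr\big[(H'-\nu)Q_2\big]+t^2D(\rho_Q,\rho_Q)+4t^4D(\rho_{Q_2},\rho_{Q_2}).
\]
It remains to bound the last three terms.

By \eqref{eq:Hf} and \eqref{eq:hardy}, $\|H'-H\|\le C\|n*G\|_\infty\le C$. Hence $\pm(H'-\nu)\le C(1-\Delta)$. The operator $Q_2$ is the difference of two positive operators whose sum is $Q^2$. So \eqref{eq:Q} gives $|\Tr[(H'-\nu)Q_2]|\le C\Lambda$.

Next, $D(\rho_Q,\rho_Q)\le4\pi\|\rho_{P'}b\|_{L^2}^2\le C\Lambda$, because $\rho_{P'}\le C$.

Finally, $|\rho_{Q_2}|\le\rho_{Q^2}$, so \eqref{eq:hardy} and \eqref{eq:Q} give $D(\rho_{Q_2},\rho_{Q_2})\le C\Lambda^2\le C\Lambda$. \qed

\subsection{Proof of Lemma \ref{lem:lin}}
Let $V=H'-H=\sigma*G-K_\beta$. Since $H$ commutes with $P$, we have $\Tr(H[A,P])=0$. Therefore
\[
\Tr(H'Q)=\Tr(H[A,\beta])+\Tr(V[A,\beta])-X(\beta,[A,P])+D(\sigma,\dv(\rho b)).
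\]
We estimate the four terms in turn.

\medskip
\noindent\textbf{First term.} It equals $2\operatorname{Re}\la(H-\nu)f,Af\ra-2\operatorname{Re}\la(H-\nu)u,Au\ra$. By \eqref{eq:Hf} and Lemma \ref{lem:F}, it is at most
\[
C\sqrt e\,\|F\|_\infty\le e+CR^{-3}\Lambda .
\]

\noindent\textbf{Second term.} The kernel of $[A,\beta]$ is $(A_x+A_y)\beta(x,y)$, and $\sigma(x)\sigma(y)-|\beta(x,y)|^2=-|u\wedge f|^2$. An integration by parts gives
\[
\Tr(V[A,\beta])=\tfrac12\iint|u\wedge f|^2\,\big(b(x)-b(y)\big)\cdot\nabla G(x-y).
\]
By \eqref{eq:G} and \eqref{eq:BLLS}, this is at most $C\|\nabla b\|_\infty J(u,v)\le Ce$.

\medskip
\noindent\textbf{Third term.} We have $|\beta(x,y)|\le2\sqrt{n(x)n(y)}$ and
\[
\int|(AP)(x,y)|^2dy\le CF(x)^2(\rho+\tau)(x).
\]
The Cauchy--Schwarz inequality, first in $y$ and then in $x$, gives
\[
|X(\beta,[A,P])|\le C\Big(\int Fn\Big)^{1/2}\Big(\int F\,(\rho+\tau)\,(n*G^2)\Big)^{1/2}.
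\]
Apply the local Hardy inequality \eqref{eq:lochardy} to $\psi_j$ and $\nabla\psi_j$, and sum with \eqref{eq:locH2}. This shows that
\[
\int_{B(z,1)}(\rho+\tau)\,G(\cdot-y)^2\le C\int_{B(z,1)}G(\cdot-y)^2\qquad\text{for all }y,z .
\]
So the factor $\rho+\tau$ can be replaced by a constant. Lemma \ref{lem:F} then bounds the third term by $CR^{-1/2}\Lambda$.

\medskip
\noindent\textbf{Fourth term.} Write $\rho b=E+\sum_jh_j$ with $h_j=(a_j\rho-E)\chi_j$. Since $\int\sigma=0$,
\[
D(\sigma,\dv(\rho b))=-\int\rho b\cdot\nabla G*\sigma=-4\pi\|\sigma\|_R^2-\sum_j\int h_j\cdot\nabla G*\sigma .
\]
Each $h_j$ has mean zero, is supported in $B(x_j,C)$, and satisfies $|h_j|\le CF(x_j)$. By \eqref{eq:G},
\[
\Big|\int h_j(x)\cdot\nabla G(x-y)\,dx\Big|\le\frac{CF(x_j)}{(1+|x_j-y|)^3}.
\]
The sum over $j$ is therefore at most $C\int F\,\big(n*(1+|\cdot|)^{-3}\big)$, which is at most $CR^{-1/2}\Lambda$ by Lemma \ref{lem:F}. \qed

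\section{Locality of almost minimizers}\label{sec:6}
This section contains the proof of Proposition \ref{pr:local}. Constants do not depend on $\hbar$, and $o(1)$ refers to the sequence with all other parameters fixed. Let $z$ be any sequence of points. Fix $a\in(0,1)$, a large radius $r$, and $R\ge10r$.

Since $\|\rho_\Gamma-\rho\|_{L^1}\le2$, Lemma \ref{lem:apriori} gives
\begin{equation}\label{eq:Gam}
\sup_x\int_{B(x,1)}\rho_\Gamma\le C,\qquad\int_{3\le|x-z|\le r}\rho_\Gamma\ge cr^3,\qquad|\nabla S*(\rho_\Gamma-m)|\le C,
\end{equation}
where $G=Y+S$ is the splitting of Appendix \ref{app:A}.

Let $\Psi$ be the Slater determinant with density matrix $\Gamma$, and let $x_1,\dots,x_N$ be distributed according to $|\Psi|^2$. Spin indices are included in the variables and summed over. We use three elementary properties of this determinantal process (see \cite{ST}).
\begin{enumerate}
\item[(D1)] The $q$-point densities are bounded by products of $\rho_\Gamma$. Hence the number of points in a ball of fixed radius has bounded moments of all orders.
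\item[(D2)] $\operatorname{Var}\sum_i\phi(x_i)=\frac12\iint|\Gamma(x,x')|^2|\phi(x)-\phi(x')|^2\le\int\rho_\Gamma|\phi|^2$.
\item[(D3)] Given a particle at $y$, the others form the Slater determinant with density matrix $\Gamma^y=\Gamma-|u_y\ra\la u_y|$, where $u_y=\Gamma(\cdot,y)/\sqrt{\Gamma(y,y)}$. Moreover $\int\rho_\Gamma(y)|u_y(x)|^2dy=\rho_\Gamma(x)$.
\end{enumerate}

\subsection{Measuring the electrons in a ball}
Let $\lambda=\sqrt\hbar$. By averaging, there is $R'\in[R,2R]$ such that the layer $\mathcal S=\{x:||x-z|-R'|\le\lambda\}$ satisfies $\int_{\mathcal S}\rho_\Gamma\le C_R\lambda$. Put $B=B(z,R')$. Choose $\theta,\tilde\theta\ge0$ with $\theta^2+\tilde\theta^2=1$ and gradients at most $C/\lambda$, such that $\theta=0$ on $B$ and $\theta=1$ outside $B(z,R'+\lambda)$.

Mark each particle independently with probability $\tilde\theta(x_i)^2$; this is the geometric localization of \cite{Lewin}. All particles in $B$ are marked. Let $\by=(y_1,\dots,y_n)$ be the marked particles.

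Given $\by$, the other particles are in the state proportional to $\prod_{j>n}\theta(x_j)\,\Psi(\by,x_{n+1},\dots,x_N)$. This is again a Slater determinant, and its orbitals vanish in $B$. Call $\gamma_\by$ its density matrix and $\rho_\by$ its density. For arbitrary points $\by'=(y_1',\dots,y_n')$, set
\[
W_\by(\by')=\cE(\gamma_\by)+\sum_i(\rho_\by-m)*G(y_i')+\sum_{i<j}G(y_i'-y_j').
\]
Marking does not change the mean potential energy. We apply the IMS formula to the kinetic energy and drop the kinetic energy of the marked particles. This gives
\begin{equation}\label{eq:IMS}
\EE\,W_\by(\by)\le\cE(\Gamma)+C_R\,\hbar^2\lambda^{-2}=I+o(1).
\end{equation}
Let $\mathcal B$ be the event that some marked particle lies in $\mathcal S$. Its probability is $o(1)$.

\begin{lemma}\label{lem:insert}
There is a function $\xi=\xi(\by)\ge0$ with $\EE\xi=o(1)$ and the following property. Outside $\mathcal B$, we have $W_\by(\by')\ge W_\by(\by)-\xi$ for all $y_1',\dots,y_n'\in B(z,R'-\lambda)$.
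\end{lemma}

\begin{proof}
Suppose that the balls $B(y_i',s)$ lie in $B$. Choose normalized orbitals $\varphi_1,\dots,\varphi_n$ recursively. The orbital $\varphi_i$ has a fixed spin, lies in the span of the first $i$ radial Dirichlet eigenfunctions of $B(y_i',s)$, and is orthogonal to the previous ones. Then $\|\nabla\varphi_i\|\le\pi i/s$, and $\gamma_\by+\sum_i|\varphi_i\ra\la\varphi_i|$ is a projector of rank $N$. Dropping the negative exchange terms that involve the $\varphi_i$, apart from those that cancel the self-interactions, we get
\begin{equation}\label{eq:insert}
I\le\cE(\gamma_\by)+\sum_iD(|\varphi_i|^2,\rho_\by-m)+\sum_{i<j}D(|\varphi_i|^2,|\varphi_j|^2)+\frac{C\hbar^2n^3}{s^2}.
\end{equation}
If $m'$ is a positive measure of mass at most $N$, then $U=(m'-m)*G$ satisfies $\Delta U\le4\pi Z$. A radial average of $U$ over $B(y,s)$ is therefore at most $U(y)+Cs^2$. We apply this to each $i$ in turn, with $s=\lambda$, and obtain
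\begin{equation}\label{eq:good}
I\le W_\by(\by')+C\hbar n^3\qquad\text{for all }y_1',\dots,y_n'\in B(z,R'-\lambda).
\end{equation}
Outside $\mathcal B$, this applies in particular to $\by'=\by$.

On $\mathcal B$ we use \eqref{eq:insert} with $s=1$ and all $y_i'=z$. By \eqref{eq:hardy}, $D(|\varphi_i|^2,|\varphi_j|^2)\le Cn$. Put $U_\by=(\rho_\by-m)*S$. Then $(\rho_\by-m)*G\ge U_\by-C$ everywhere. Since $\rho_\by$ vanishes in $B$, we also have $(\rho_\by-m)*G\le U_\by+C\rho_\by*\eta(z)$ on $B(z,1)$. Hence
\begin{equation}\label{eq:bad}
I\le W_\by(\by)+Cn^3+CnO_\by,\qquad O_\by=\operatorname*{osc}_{B(z,3R)}U_\by+\rho_\by*\eta(z).
\end{equation}

We claim that $\EE\,O_\by^2\le C_R$. On $B(z,4R)$ we have $|\Delta U_\by|\le C_R(1+\rho_\by*\eta(z))$. By interior estimates,
\[
O_\by\le C_R\big(1+\rho_\by*\eta(z)+\|\nabla U_\by\|_{L^2(B(z,4R))}\big).
\]
Now $\rho_\by*\eta(z)\le\EE[\sum_j\eta(z-x_j)\mid\by]$, and
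\[
\nabla U_\by(x)=\EE\Big[\sum_{j=1}^N\nabla S(x-x_j)-\nabla S*m(x)\,\Big|\,\by\Big]-\sum_{i=1}^n\nabla S(x-y_i).
\]
Both have second moments bounded by $C_R$, by (D1), (D2), \eqref{eq:Gam} and $|\nabla S|\le C(1+|x|)^{-2}$. This proves the claim.

Finally, set
\[
\xi=W_\by(\by)-I+C\hbar n^3+C\one_{\mathcal B}(n^3+nO_\by).
\]
It is nonnegative by \eqref{eq:good} and \eqref{eq:bad}. Its mean is $o(1)$ by \eqref{eq:IMS}, (D1) and H\"older's inequality. The stated property is \eqref{eq:good}.
\end{proof}

\subsection{The forces are small}
Let $j_a=a^{-3}j(\cdot/a)$, where $j$ is a smooth radial probability density supported in the unit ball. Put $\cG_a=\nabla G*j_a$. Since $\nabla G$ is harmonic away from the origin, $\cG_a=\nabla G$ outside $B(0,a)$. For a particle $x_i\in B(z,r)$, define
\[
\cF_i=\sum_{j\ne i}\cG_a(x_i-x_j)-\cG_a*m(x_i),
\]
and split it as $\cF_i=\cF_i^{\rm in}+\cF_i^{\rm out}$, where
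\[
\cF_i^{\rm out}=\sum_{x_j\notin B}\cG_a(x_i-x_j)-\int_{B^c}\cG_a(x_i-x)\rho_\Gamma(x)\,dx .
\]
The part $\cF_i^{\rm in}$ is a function of $\by$. By \eqref{eq:Gam} and the exponential decay of $\nabla Y$, it satisfies $|\cF_i^{\rm in}|\le C_{a,R}(1+n)$.

\begin{lemma}\label{lem:force}
We have $\displaystyle\EE\sum_{x_i\in B(z,r)}|\cF_i^{\rm in}|^2\le Cr^3\big(a^2+R^{-1}\big)+o(1)$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal B$ does not occur and that $\xi\le a^2$. For a marked particle $y_i\in B(z,r)$, let
\[
U^i=\Big(\rho_\by+\sum_{j\ne i}\delta_{y_j}-m\Big)*G .
\]
We apply Lemma \ref{lem:insert}, moving only $y_i$. It shows that $\phi=U^i-U^i(y_i)+\xi$ is nonnegative on $B(y_i,1)$. Also $\phi(y_i)=\xi$ and $\Delta\phi\le4\pi Z$. So the mean of $\phi$ on $B(y_i,a)$ is at most $Ca^2$, and
\[
\big|\EE[\cF_i\mid\by]\big|=|\phi*\nabla j_a(y_i)|\le Ca .
\]
On this event, therefore, $|\cF_i^{\rm in}|\le Ca+|\EE[\cF_i^{\rm out}\mid\by]|$. The complementary event has probability $o(1)$, and it contributes $o(1)$ by (D1).

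By Jensen's inequality, it remains to bound $\EE\sum_i|\cF_i^{\rm out}|^2$. Condition on a particle at $y\in B(z,r)$. By (D3), the mean of $\cF^{\rm out}$ is $-\int_{B^c}\cG_a(y-x)|u_y(x)|^2dx=O(R^{-2})$. By (D2), its variance is at most
\[
C\int_{B^c}\rho_\Gamma(x)|x-y|^{-4}dx\le C/R .
\]
Integrating against $\rho_\Gamma(y)$ over $B(z,r)$ gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{pr:local}}
Let $\phi_y=\one_B\,\cG_a(y-\cdot)$ and
\[
\mathcal V(y)=\tfrac12\iint|\Gamma^y(x,x')|^2|\phi_y(x)-\phi_y(x')|^2 .
\]
By (D2) and (D3), $\mathcal V(y)$ is the variance of $\cF^{\rm in}$ given a particle at $y$. Lemma \ref{lem:force} therefore implies
\begin{equation}\label{eq:var}
\int_{B(z,r)}\rho_\Gamma(y)\,\mathcal V(y)\,dy\le Cr^3(a^2+R^{-1})+o(1).
\end{equation}

On $B(0,4R)$ we have $\nabla G(x)=-x/|x|^3+O(L^{-2})$. The map $x\mapsto x/|x|^3$ is a homeomorphism of $\R^3\cup\{\infty\}$. Hence, for $L$ large,
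\[
|\phi_y(x)-\phi_y(x')|\ge c_{r,d}>0
\]
whenever $3\le|y-z|\le r$, $x\in B(z,1)$, $|x-x'|>d$ and $|x'-y|>1$. This includes the case $x'\notin B$, in which $\phi_y(x')=0$. The constant $c_{r,d}$ does not depend on $a$ or $R$.

Let $\mathcal I$ be the double integral in the proposition, at the point $z$. For $3\le|y-z|\le r$, we obtain
\[
\mathcal I\le C_{r,d}\mathcal V(y)+2\|\one_{B(z,1)}u_y\|^2+\int_{B(z,1)}\int_{B(y,1)}|\Gamma(x,x')|^2\,dx'\,dx .
\]
Integrate against $\rho_\Gamma(y)$ over this shell, whose mass is at least $cr^3$. By (D3) and \eqref{eq:Gam}, the last two terms contribute at most $C$. With \eqref{eq:var}, this gives
\[
\limsup\mathcal I\le C_{r,d}\,(a^2+R^{-1})+Cr^{-3}.
\]
Let $a\to0$ and $R\to\infty$, and then $r\to\infty$. The points $z$ were arbitrary, so the convergence is uniform in $z$. \qed

\appendix
\section{Inequalities for the Coulomb kernel}\label{app:A}
On $\R^3$, let $\eta=e^{-|x|}/8\pi$ and $\eta_R=R^{-3}\eta(\cdot/R)$, and let
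\[
Y=|x|^{-1}-\eta*|x|^{-1}=e^{-|x|}\big(|x|^{-1}+\tfrac12\big).
\]
We keep the same letters for their periodizations. On $\T$, the functions $\eta$ and $Y$ are comparable to $e^{-|x|}$ and $e^{-|x|}(1+|x|^{-1})$.

For $1\le R\le L$, the kernel $G_R=G*\eta_R$ has positive Fourier coefficients. By \eqref{eq:G},
\begin{equation}\label{eq:GR}
\frac c{R+|x|}\le G_R(x)\le\frac C{R+|x|},\qquad|\nabla G_R(x)|\le\frac C{(R+|x|)^2},
\end{equation}
with universal constants. Comparing $\cD(f)$ with the positive form $\la|f|^2,G_1*|f|^2\ra$ gives
\begin{equation}\label{eq:tri}
\cD(f_1+f_2)\le C\big(\cD(f_1)+\cD(f_2)\big).
\end{equation}
With $S=G_1-8\pi L^{-3}$, we have
\[
G=Y+S,\qquad-\Delta S=4\pi(\eta-L^{-3}),\qquad\sum_k|\widehat S(k)|\le C .
\]

Hardy's inequality in a ball reads
\begin{equation}\label{eq:lochardy}
\int_{B(z,1)}\frac{|f(x)|^2}{|x-y|^2}\,dx\le\frac{C}{(1+|z-y|)^2}\,\|f\|^2_{H^1(B(z,1))}.
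\end{equation}
Together with Minkowski's inequality and Assumption \ref{ass}, it gives
\begin{equation}\label{eq:hardy}
\|G(\cdot-y)f\|+\|(m*Y)f\|\le C\|f\|_{H^1}.
\end{equation}

Let $K[w]$ be the operator with kernel $P(x,y)w(x-y)$, so that $K=K[G]$. Since $K[w]=\sum_p\widehat w(p)P_{-p}$ and $|P(x,y)|^2\le\rho(x)\rho(y)$, we have
\begin{equation}\label{eq:Kw}
\|K[w]\|\le\sum_p|\widehat w(p)|,\qquad K\ge0,\qquad\pm K[Y]\le\rho*Y .
\end{equation}

\begin{lemma}\label{lem:F}
Let $n\ge0$ and $1\le R\le L/2$. Put $F=n*(R+|\cdot|)^{-2}$ and $\Lambda=\iint n(x)n(y)(R+|x-y|)^{-1}$. Then $F(x)\le(1+|x-y|/R)^2F(y)$, and
\begin{gather*}
R^3\|F\|_\infty^2+\|F\|_{L^2}^2+\int F\,(n*G^2)\le C\Lambda,\\
\int Fn\le\frac\Lambda R,\qquad\int F\,\big(n*(1+|\cdot|)^{-3}\big)\le\frac{C\Lambda}{\sqrt R}.
\end{gather*}
\end{lemma}

\begin{proof}
The first claim is the triangle inequality, and it implies $R^3\|F\|_\infty^2\le C\|F\|_{L^2}^2$. The bound on $\int Fn$ is immediate. The others follow from
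\[
(R+|\cdot|)^{-2}*|\cdot|^{-2}\le\frac{C}{R+|x|},\qquad(R+|\cdot|)^{-2}*(1+|\cdot|)^{-3}\le\frac{C\log(1+R+|x|)}{(R+|x|)^2}.
\]
To check these two, split the integral according to whether the argument of the second factor is smaller or larger than $(R+|x|)/2$.
\end{proof}

\section{Uniform bounds on the ground state and its Fock operator}\label{app:B}
Let Assumption \ref{ass} hold and let $L\ge L_0$. Fix any $\nu\in[\epsilon_N,\epsilon_{N+1}]$, and put $\Phi=\nu+(m-\rho)*S$. Then $\Delta\Phi=4\pi(\rho-m)*\eta$, and
\begin{equation}\label{eq:split}
H-\nu=-\hbar^2\Delta-m*Y-\Phi+\big(\rho*Y-K[Y]\big)-K[S].
\end{equation}
We bound $\Phi$ by a maximum principle, as is customary in Thomas--Fermi theory.

\begin{lemma}\label{lem:apriori}
We have $|\Phi|+|\nabla\Phi|\le C$, $g\le C$ and $H-\nu\ge-\frac{\hbar^2}2\Delta-C$. There is $r_0$ such that, for all $z$,
\[
\int_{B(z,1)}(\rho+\hbar^2\tau)\le C,\qquad\int_{B(z,r)}\rho\ge cr^3\quad\text{for }r_0\le r\le L/2 .
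\]
If $m\le Z$ and $\hbar\le1$, all the constants, including $L_0$ and $r_0$, depend only on $Z$.
\end{lemma}

\begin{proof}
The term $m*Y$ is controlled by \eqref{eq:hardy} in general, and by $m*Y\le C$ when $m\le Z$. This is the only place where the constants can depend on a small $\hbar$.

\emph{Upper bound on $\Phi$.} Let $M=\max\Phi=\Phi(x_0)$, and suppose $M\ge0$. By \eqref{eq:split} and \eqref{eq:Kw},
\[
H-\nu\ge-\tfrac{\hbar^2}2\Delta-M-C .
\]
Since $(H-\nu)P^\perp\ge0$, it follows that $H-\nu\ge-(M+C)P$.

At the maximum, $\rho*\eta(x_0)\le m*\eta(x_0)\le C$. Since $\eta(x+y)\le e^{|y|}\eta(x)$, we get
\[
|\Delta\Phi|\le C\ \text{ on }B(x_0,2),\qquad\int_{B(x_0,1)}\rho\le C_0,\qquad\int_{B(x_0,1)}\rho*Y\le C .
\]
Harnack's inequality for $M-\Phi$ gives $\Phi\ge M-C$ on $B(x_0,1)$.

Take $q\ge C_0+1$ orthonormal functions $f_j\in C_c^\infty(B(x_0,1))$, translates of a fixed family. Then $\sum_j\|Pf_j\|^2\le C_0$. Using $K\ge0$, we find
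\[
-(M+C)C_0\le\sum_j\la f_j,(H-\nu)f_j\ra\le C_q-qM .
\]
Hence $M\le C$.

\emph{Upper bounds on $\rho$ and $\tau$.} For a smooth real $\chi$, we have $\Tr[\chi^2(H-\nu)P]\le0$. Let $\rho^{(2)}(x,y)=\rho(x)\rho(y)-|P(x,y)|^2\ge0$. Taking the real part, and using $|S|\le C$ and $\int|P(x,y)|^2dy=\rho(x)$, we obtain
\begin{equation}\label{eq:locen}
\frac{\hbar^2}2\int\chi^2\tau-\int\chi^2\Phi\rho+\iint\chi(x)^2\rho^{(2)}(x,y)Y(x-y)\le C\int\big(\chi^2+|\nabla\chi|^2+|\Delta\chi^2|\big)\rho .
\end{equation}
Let $n_z=\int_{B(z,1)}\rho$. The integral of $\rho^{(2)}$ over $B(z,1)^2$ is at least $n_z^2-n_z$. Choose $\chi=1$ on $B(z,1)$, supported in $B(z,2)$. Then \eqref{eq:locen} gives
\[
\hbar^2\int_{B(z,1)}\tau+n_z^2\le C\sup_{z'}n_{z'} .
\]
Both local bounds follow. In particular $|\Delta\Phi|\le C$ on $\T$.

\emph{Lower bound on $\Phi$.} Let $-M'=\min\Phi=\Phi(x_1)$. Then $\rho*\eta(x_1)\ge m*\eta(x_1)\ge c$. Since $\eta$ decays exponentially, $\int_{B(x_1,r)}\rho\ge c$ for some fixed $r$. By Harnack's inequality, $\Phi\le-M'+C$ on $B(x_1,r+1)$. Apply \eqref{eq:locen} with $\chi=1$ on $B(x_1,r)$, supported in $B(x_1,r+1)$. This gives $M'\le C$.

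Interior estimates now bound $\nabla\Phi$. The bound on $\Phi$ holds for both $\nu=\epsilon_N$ and $\nu=\epsilon_{N+1}$, so $g\le C$.

\emph{Lower bound on $\rho$.} Let $\chi\ge0$ be a cut-off at scale $r$, supported in $B(z,r/2)$ and equal to one on $B(z,r/4)$. Then
\[
\int\chi\,(\rho-m)*\eta=\frac1{4\pi}\int\Phi\,\Delta\chi=O(r).
\]
On the other hand, $\int\chi\,(m*\eta)\ge cr^3$ and $\int\chi\,(\rho*\eta)\le\int_{B(z,r)}\rho+C$. The claim follows for large $r$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\Pi=\one(H\le\nu+1)$. Then $\pm(H-\nu)\le C(1-\Delta)$, $\|(1-\Delta)\Pi\|\le C$ and $\rho_\Pi\le C$. For all $z$ and all $f\in H^2$,
\begin{gather}
\|f\|_{H^2(B(z,1))}\le C\big\|\,|(H-\nu)f|+|f|+|Kf|\,\big\|_{L^2(B(z,2))},\label{eq:ell}\\
\sum_{\epsilon_j\le\nu+1}\|\psi_j\|^2_{H^2(B(z,1))}\le C .\label{eq:locH2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} and \eqref{eq:lochardy}, $\rho*Y\le C$. Hence $\|K\|\le C$ by \eqref{eq:Kw}. So $H-\nu$ is the sum of $-\hbar^2\Delta-m*Y$, a bounded multiplication operator, and $-K$. With \eqref{eq:hardy}, this gives the form bound and
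\[
\|f\|_{H^2}\le C\big(\|(H-\nu)f\|+\|f\|\big).
\]
Thus $\|(1-\Delta)\Pi\|\le C$, and $\rho_\Pi\le C$ by Sobolev's inequality.

The bound \eqref{eq:ell} is the interior elliptic estimate for $-\hbar^2\Delta-m*Y$, whose constant is uniform by \eqref{eq:hardy}. We obtain \eqref{eq:locH2} by summing its square over $j$. Indeed $|P(x,y)|\le C$ and $\int|P(x,y)|^2dy\le C$, so that
\[
\sum_j\|K\psi_j\|_{L^2(B(z,2))}^2\le\int_{B(z,2)}\int|P(x,y)|^2G(x-y)^2\,dy\,dx\le C .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boost}
For all $k\ne0$,
\begin{equation}\label{eq:first}
\|(H_k-H)P\|\le C\big(|k|\log(2+|k|^{-1})+|k|^2\big).
\end{equation}
For $2\le r\le L/2\pi$ and $|k|\le1/r$,
\begin{equation}\label{eq:second}
\|K_k+K_{-k}-2K\|\le C\sqrt{\omega(r)}/r .
\end{equation}
If $m\le Z$ and $\hbar\le1$, the constants depend only on $Z$.
\end{lemma}

\begin{proof}
We have $K_k+K_{-k}-2K=K[w]$, where $w=2(\cos(k\cdot x)-1)G$ is continuous and vanishes at $0$. Its coefficients are
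\[
\widehat w(p)=\widehat G(p+k)+\widehat G(p-k)-2\widehat G(p).
\]
They are $O(L^{-3}|k|^2|p|^{-4})$ for $|p|>2|k|$, while $\sum_{|p|\le3|k|}\widehat G(p)\le C|k|$. Hence
\[
\sum_p|\widehat w(p)|\le C|k|,\qquad\sum_{|p|>s}|\widehat w(p)|\le C|k|^2/s\quad\text{for }s\ge2|k| .
\]
In particular $\|K[w]\|\le C|k|$.

Since $\sum_p\widehat w(p)=w(0)=0$, we can write $K[w]=\sum_p\widehat w(p)(P_{-p}-P)$. Let $M\ge2$. A wave vector with $|p|\le M/r$ is a sum of at most $CM$ wave vectors of length at most $1/r$, so $\|P_p-P\|\le CM\omega(r)$. Therefore
\[
\|K[w]\|\le\frac Cr\big(M\omega(r)+M^{-1}\big).
\]
Optimizing over $M$ gives \eqref{eq:second}.

For \eqref{eq:first}, we first note that $\|K_k-K\|\le C(1+|k|)$. The part coming from $S$ is bounded by \eqref{eq:Kw}. The part coming from $Y$ has a kernel bounded by $C|k|\sqrt{\rho(x)\rho(y)}\,e^{-|x-y|/2}$, and Schur's test applies by Lemma \ref{lem:apriori}.

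For $|k|<1$, we use the identity
\[
K_k-K=\tfrac12(K_{2k}-K)-\tfrac12(K_k+K_{-k}-2K)_k ,
\]
and iterate it until the wave vector has length in $[1,2)$. In all cases, we obtain $\|K_k-K\|\le C|k|\log(2+|k|^{-1})$. Finally,
\[
H_k-H=\hbar^2\big(-2ik\cdot\nabla+|k|^2\big)-(K_k-K),
\]
and $\hbar\|\nabla P\|\le C$ by Lemma \ref{lem:apriori}.
\end{proof}

\end{document}
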